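\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Extremely non-complex spaces with trivial isometries]
{A short construction of extremely non-complex Banach spaces with trivial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koszmider, Mart\'{\i}n and Mer\'{\i} proved that, for each separable
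Banach space $E$, there is a Banach space $X$ such that
$\|\Id+T^2\|=1+\|T^2\|$ for all operators $T$ on $X$, the only
surjective isometries of $X$ are $\pm\Id$, and $E^*$ is an
$L$-summand of $X^*$. We give a short self-contained proof, in which
$X$ is a space of functions on the real line and no $C(K)$ space with
few operators is needed. We also show that the last two properties
can be obtained by an explicit renorming of $E\oplus c_0$, and hence
in a separable space.
\end{abstract}

\maketitle

\section{Introduction}

We work over the real field. For a Banach space $X$, the symbols
$B_X$, $X^*$, $L(X)$ and $\iso(X)$ denote its closed unit ball, its
dual, its algebra of bounded linear operators and its group of
surjective linear isometries.

One calls $X$ \emph{extremely non-complex} when the square of each
operator satisfies the Daugavet equation, that is,
$$
\|\Id+T^2\|=1+\|T^2\| \qquad \bigl(T\in L(X)\bigr).
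$$
The first infinite-dimensional examples were found by Koszmider,
Mart\'{\i}n and Mer\'{\i} \cite{KMM1}, starting from the $C(K)$ spaces
with few operators of Koszmider \cite{Kos} and Plebanek \cite{Ple}.
Langemets \cite{Lan} has recently shown that all extremely non-complex
spaces of dimension greater than one have the Daugavet property.

In \cite{KMM2}, Koszmider, Mart\'{\i}n and Mer\'{\i} used these spaces
to show how far apart $\iso(X)$ and $\iso(X^*)$ can be, improving an
example of Mart\'{\i}n \cite{Mar}. Their main result
\cite[Theorems~3.9 and~6.2]{KMM2} is that \emph{for every separable
Banach space $E$ there is an extremely non-complex Banach space $X$
with $\iso(X)=\{\Id,-\Id\}$ and $X^*\equiv E^*\oplus_1 Z$ for some
$Z$.} Their space is a subspace $C_E(K\|L)$ of $C(K)$, where $K$ is the
connected compact space of \cite[\S5]{Kos}. The proof uses the theorem
that $C(K)$ has few operators, a further induction along the inverse
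system defining $K$, a localization theory for operators on
$C_E(K\|L)$, and a Banach--Stone type analysis of the extreme points
of the dual ball.

The purpose of this note is to prove the same result
(Theorem~\ref{thm:main}) with none of these tools. Apart from
transfinite recursion, we only need the Hahn--Banach and Banach--Mazur
theorems. In section~\ref{sec:spaces} we represent $E$ by periodic
functions on $\R$, and we add to it $C_0(\R)$ and one oscillating
function $\varphi_a$ for each point $a$ of a set $A\subseteq\R$. On the
resulting space $X_A$ there is a functional $J_a$ which measures the
oscillation at $a$. Suppose that, for each operator $T$, the functional
$J_a$ is an eigenvector of $T^*$ for a dense set of points $a$. The
corresponding eigenvalues are non-negative for a square and are $\pm1$
for a surjective isometry. In sections~\ref{sec:squares}
and~\ref{sec:isometries} we deduce from this that $X_A$ is extremely
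non-complex and has only trivial isometries. A suitable set $A$ is
obtained in section~\ref{sec:main} by choosing one point at a time,
each outside a set of cardinality less than the continuum.

Section~\ref{sec:complements}, which is not needed for the main
theorem, gives separate short proofs of the two theorems of
\cite{KMM2} quoted above. The one for Theorem~6.2 produces a separable
space, a possibility left open in \cite[\S6]{KMM2}. The one for
Theorem~3.9 covers all the spaces $C_E(K\|L)$ considered there.

Several ingredients are borrowed. Making $E$ the quotient of $X$ by an
$M$-ideal is the idea of \cite{Mar,KMM2}. The functionals $J_a$ imitate
the jumps in Corson's description of $D[0,1]/C[0,1]$ as a space
$c_0(\Gamma)$ \cite{Cor}, and replacing jumps by oscillations to keep
connectedness is the device behind Fedorchuk's resolutions and the
connectedly split intervals of \cite[\S2]{Kos2}. The recursion is an
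instance of Sierpi\'nski's method of killing maps \cite{Sie}, which
Marciszewski \cite{Marc} developed for function spaces. The closest use
of it known to us is Kucharski's separable compact line $K$ for which
$C(K)$ is not isomorphic to its square \cite{Kuc}. Finally, perturbing
a function on a small set is the classical way to prove the Daugavet
equation; see \cite{Wer}.

We write $\equiv$ for isometric isomorphism, $\oplus_1$ for the
$\ell_1$-sum, $X_0^\perp$ for the annihilator of a subspace $X_0$, and
$\cont$ for the cardinality of $\R$. Intervals are nonempty and open. A
\emph{bump at $a$} is a compactly supported continuous function
$\chi:\R\longrightarrow[0,1]$ with $\chi(a)=1$.

\section{Notation and first properties of the spaces $X_A$}\label{sec:spaces}

Fix a separable Banach space $E$. By the Banach--Mazur theorem, $E$
embeds isometrically in $C[0,1]$. Extending functions to be even and
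$2$-periodic, we regard $E$ as a space of continuous periodic functions
on $\R$ with the supremum norm. The space $Y=E+C_0(\R)$ is separable.
For $a\in\R$, put
$$
\varphi_a(t)=\begin{cases}\bigl|\sin\frac{1}{t-a}\bigr| & \text{if } a<t<a+\frac1\pi,\\[2pt]
0 & \text{otherwise.}\end{cases}
$$
This function takes values in $[0,1]$, is continuous except at $a$, and
equals $1$ at the points $a+s_n$, where $s_n=(n\pi+\pi/2)^{-1}$ and
$n\geq1$.

Given $A\subseteq\R$, let $X_A^{\mathrm{fin}}$ be the linear span of
$Y\cup\{\varphi_a : a\in A\}$, and let $X_A$ be its closure in the
supremum norm. All these spaces lie in $X_\R$. Every function in $X_\R$
is left-continuous, and those in $X_A^{\mathrm{fin}}$ have finitely many
discontinuities. We define
$$
J_a(f)=\lim_{n\to\infty}f(a+s_n)-f(a)\qquad (a\in\R,\ f\in X_\R).
$$
The limit exists for the generators, and hence for all $f\in X_\R$. The
functional $J_a$ has norm at most $2$, vanishes on $Y$ and on
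$\varphi_b$ for $b\neq a$, and satisfies $J_a(\varphi_a)=1$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $f\in X_\R$, then $f-J_a(f)\varphi_a$ is continuous at $a$
for every $a$, and $J_a(f)=0$ for all but countably many $a$.
\item[(b)] If $h\in C_0(\R)$, then $h\varphi_a-h(a)\varphi_a\in C_0(\R)$.
In particular, $J_a(h\varphi_a)=h(a)$, and $h\varphi_a\in X_A$ when $a\in A$.
\item[(c)] If $\psi\in X_\R^*$ vanishes on $Y$, then $\psi(\varphi_a)=0$
for all but countably many $a$.
\item[(d)] $X_\R^*$ has cardinality at most $\cont$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions in (a) hold for the generators and pass to linear
combinations and uniform limits. For (b), note that $(h-h(a))\varphi_a$
has compact support and is continuous also at $a$.

(c). Given distinct points $a_1,\dots,a_n$, take disjointly supported
bumps $\chi_i$ at $a_i$. By (b),
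$\psi(\varphi_{a_i})=\psi(\chi_i\varphi_{a_i})$, and
$\|\sum_i\pm\chi_i\varphi_{a_i}\|\leq1$ for all choices of signs.
Hence $\sum_i|\psi(\varphi_{a_i})|\leq\|\psi\|$.

(d). As $Y$ is separable, there are at most $\cont$ restrictions of
functionals to $Y$. By (c), a functional vanishing on $Y$ is determined
by the countably supported function $a\longmapsto\psi(\varphi_a)$, and
there are only $\cont$ such functions.
\end{proof}

To describe the dual of $X_A$ we use a standard way of recognizing an
$M$-ideal (see \cite{HWW} for the general theory). We include its proof.

\begin{lemma}\label{lem:Mideal}
Let $X_0$ be a closed subspace of a Banach space $X$, and let
$P_n:X\longrightarrow X_0$ be linear operators such that $P_nx\to x$ for
every $x\in X_0$ and
$$
\|P_nx+y-P_ny\|\leq1+\eta_n\qquad(x,y\in B_X),
$$
where $\eta_n\to0$. Then $X^*\equiv(X/X_0)^*\oplus_1Z$ for some $Z$.
\end{lemma}

\begin{proof}
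Fix a free ultrafilter $\mathcal U$ on $\N$ and define $P\in L(X^*)$ by
$(P\psi)(x)=\lim_{\mathcal U}\psi(P_nx)$. Then $P\psi$ agrees with $\psi$
on $X_0$, and $P\psi=0$ if $\psi\in X_0^\perp$. So $\Id-P$ is a
projection onto $X_0^\perp\equiv(X/X_0)^*$. For $x,y\in B_X$,
$$
(P\psi)(x)+(\psi-P\psi)(y)=\lim_{\mathcal U}\psi(P_nx+y-P_ny)\leq\|\psi\|.
$$
Therefore $\|P\psi\|+\|\psi-P\psi\|=\|\psi\|$.
\end{proof}

\begin{prop}\label{prop:dual}
For every $A\subseteq\R$ there is a space $Z$ with $X_A^*\equiv E^*\oplus_1Z$.
\end{prop}

\begin{proof}
Let $X_0$ be the closed span of $C_0(\R)\cup\{\varphi_a:a\in A\}$. Its
members vanish at infinity, so periodicity gives $\|e+f\|\geq\|e\|$ for
$e\in E$ and $f\in X_0$. Thus the quotient map sends $E$ isometrically
onto a dense subspace of $X_A/X_0$, and so $X_A/X_0\equiv E$. Take bumps
$\chi_n$ equal to $1$ on $[-n,n]$. By Lemma~\ref{lem:basic}(b), the
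operators $P_nf=\chi_nf$ map $X_A$ into $X_0$, and
Lemma~\ref{lem:Mideal} applies with $\eta_n=0$.
\end{proof}

\section{Squares of operators on $X_A$ when $A$ is diagonalizing}\label{sec:squares}

The following is the only information about operators that we need.

\begin{definition}
For $T\in L(X_A)$, let $D(T)$ be the set of those $a\in A$ for which
there is $\lambda_a\in\R$ such that
$$
J_a(Tf)=\lambda_aJ_a(f)\qquad(f\in X_A).
$$
We call $A$ \emph{diagonalizing} if $D(T)$ is dense in $\R$ for every
$T\in L(X_A)$.
\end{definition}

\begin{theorem}\label{thm:squares}
If $A$ is diagonalizing, then $X_A$ is extremely non-complex.
\end{theorem}

\begin{proof}
Let $T\in L(X_A)$, write $S=T^2$ and $M=\|\Id+S\|$, and suppose that
$M-1+\delta<\|S\|$ for some $\delta>0$. There is
$g\in X_A^{\mathrm{fin}}$ with $\|g\|\leq1$ such that $Sg>M-1+\delta$ at
some point. Since $Sg$ is left-continuous and $g$ has finitely many
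discontinuities, there is an interval $V_0$ on which $g$ is continuous
and $Sg>M-1+\delta$.

\smallskip
\noindent\emph{Claim.} For every interval $V\subseteq V_0$ there are an
interval $V'\subseteq V$ and $v\in X_A$ such that $\|v\|\leq2$, $v$
vanishes outside $V\setminus V'$, and $Sv<-\delta/2$ on $V'$.

\smallskip
\noindent\emph{Proof of the claim.} Pick $a\in D(T)\cap V$ and a bump
$\chi$ at $a$ supported in $V$, and put $v=\chi(1-g)\varphi_a$. As
$\chi(1-g)\in C_0(\R)$, Lemma~\ref{lem:basic}(b) gives $v\in X_A$ and
\begin{equation}\label{eq:positive}
J_a(Sv)=\lambda_a^2J_a(v)=\lambda_a^2\bigl(1-g(a)\bigr)\geq0.
\end{equation}
The function $g+v=(1-\chi\varphi_a)g+\chi\varphi_a$ has norm at most $1$,
and its values at $t_n=a+s_n$ tend to $1$. Letting $n\to\infty$ in
$$
M\geq(g+v)(t_n)+(Sg)(t_n)+(Sv)(t_n),
$$
we obtain $\lim_n(Sv)(t_n)\leq-\delta$. By \eqref{eq:positive}, it
follows that $(Sv)(a)\leq-\delta$. Left continuity now gives an interval
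$V'=(a-r,a)\subseteq V$ on which $Sv<-\delta/2$, and $v$ vanishes on $V'$
because $\varphi_a$ does. The claim is proved.

\smallskip
Repeated use of the claim produces intervals
$V_0\supseteq V_1\supseteq\cdots$ and functions $v_k$ of norm at most $2$
such that $v_k$ vanishes outside $V_{k-1}\setminus V_k$ and
$Sv_k<-\delta/2$ on $V_k$. Then $\|v_1+\dots+v_n\|\leq2$, while
$S(v_1+\dots+v_n)<-n\delta/2$ on $V_n$. This is impossible for large $n$.
Hence $M\geq1+\|S\|$, and the reverse inequality is trivial.
\end{proof}

\section{Surjective isometries on $X_A$ when $A$ is diagonalizing}\label{sec:isometries}

We now apply the same hypothesis to isometries.

\begin{theorem}\label{thm:isometries}
If $A$ is diagonalizing, then $\iso(X_A)=\{\Id,-\Id\}$.
\end{theorem}

\begin{proof}
Let $T\in\iso(X_A)$. Since $T^*$ is an isometry, $|\lambda_a|=1$ for
$a\in D(T)$. Take $f\in X_A^{\mathrm{fin}}$ with $\|f\|\leq1$, a point
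$a\in D(T)$ at which $f$ is continuous, and $\eps>0$. Choose a bump
$\chi$ at $a$ on whose support $|f|\leq|f(a)|+\eps$, and put
$w=\chi(2\varphi_a-1)\in X_A$. Then $\|w\|\leq1$ and $J_a(w)=2$, so
$\|Tw\|\leq1$ and $|J_a(Tw)|=2$. By the definition of $J_a$, this forces
$|(Tw)(a)|=1$. Therefore
$$
1+|(Tf)(a)|=\max_\pm|(Tf\pm Tw)(a)|\leq\max_\pm\|f\pm w\|\leq1+|f(a)|+\eps.
$$
So $|Tf|\leq|f|$ on a dense subset of $\R$ and, by left continuity,
everywhere. The inequality extends to all $f\in X_A$ by homogeneity and
density. It also holds for $T^{-1}$, so $|Tf|=|f|$ for all $f\in X_A$.

Two linear functionals with the same modulus agree up to sign. Hence
there is $\theta:\R\longrightarrow\{-1,1\}$ such that $Tf=\theta f$ for
all $f\in X_A$. Let $u(t)=e^{-t^2}$ and $h=Tu=\theta u$, and fix $a\in\R$.
For each $r\in[0,1]$, the function $\varphi_a$ equals $r$ along a
sequence tending to $a$, and by Lemma~\ref{lem:basic}(a) the values of
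$h$ along it tend to $h(a)+rJ_a(h)$. As $|h|=u$ is continuous,
$$
|h(a)+rJ_a(h)|=u(a)\qquad(0\leq r\leq1).
$$
Thus $J_a(h)=0$, and $h$ is continuous at $a$. Consequently
$\theta=h/u$ is continuous on $\R$, and so it is constant.
\end{proof}

\section{Construction of the main example}\label{sec:main}

It remains to find a set to which the last two theorems apply.

\begin{theorem}\label{thm:set}
There is a diagonalizing set $A\subseteq\R$.
\end{theorem}

\begin{proof}
By left continuity, restriction to $\Q$ is isometric on $X_\R$. We may
thus regard $X_\R$ as a subspace of $\ell_\infty(\Q)$, and we fix a
bounded extension of each $J_a$ to $\ell_\infty(\Q)$, denoted by the same
symbol. Let $\mathcal T$ be the set of bounded operators
$T:X_\R\longrightarrow\ell_\infty(\Q)$ with $T(Y)\subseteq X_\R$. Such an
operator is given by countably many functionals, so
$|\mathcal T|\leq\cont$ by Lemma~\ref{lem:basic}(d). Whatever $A$ is,
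every operator on $X_A$ extends to a member of $\mathcal T$: apply the
Hahn--Banach theorem to each coordinate.

Let $(T_\xi,I_\xi)_{\xi<\cont}$ list all pairs formed by a member of
$\mathcal T$ and an interval. We recursively choose distinct points
$a_\xi\in I_\xi$ such that
\begin{enumerate}
\item[(i)] $J_{a_\xi}(T_\xi f)=0$ for every $f\in Y$;
\item[(ii)] $J_{a_\xi}(T_\xi\varphi_{a_\zeta})=0$ for every $\zeta<\xi$ with
$T_\xi\varphi_{a_\zeta}\in X_\R$;
\item[(iii)] $J_{a_\zeta}(T_\zeta\varphi_{a_\xi})=0$ for every $\zeta<\xi$.
\end{enumerate}
Condition (i) rules out countably many values of $a_\xi$, by
Lemma~\ref{lem:basic}(a) and the separability of $Y$. For each
$\zeta<\xi$, condition (ii) rules out countably many values, again by
Lemma~\ref{lem:basic}(a). So does (iii), by Lemma~\ref{lem:basic}(c),
since $J_{a_\zeta}\circ T_\zeta$ vanishes on $Y$ by (i) at stage $\zeta$.
In all, at most $|\xi|+\aleph_0<\cont$ points are excluded, and $a_\xi$
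can be chosen.

Put $A=\{a_\xi:\xi<\cont\}$. Given $T\in L(X_A)$ and an interval $I$, take
$\xi$ such that $T_\xi$ extends $T$ and $I_\xi=I$, and write $a=a_\xi$.
The functional $J_a\circ T$ vanishes on $Y$ by (i), on
$\varphi_{a_\zeta}$ for $\zeta<\xi$ by (ii), and on $\varphi_{a_\zeta}$
for $\zeta>\xi$ by (iii) at stage $\zeta$. Hence it agrees with
$J_a(T\varphi_a)\,J_a$ on all the generators of $X_A$, and
$a\in D(T)\cap I$.
\end{proof}

The theorem of Koszmider, Mart\'{\i}n and Mer\'{\i} follows at once.

\begin{theorem}\label{thm:main}
Let $E$ be a separable Banach space. Then there is an extremely
non-complex Banach space $X$ such that $\iso(X)=\{\Id,-\Id\}$ and
$X^*\equiv E^*\oplus_1Z$ for some Banach space $Z$. In particular,
$\iso(E^*)$ is isomorphic to a subgroup of $\iso(X^*)$.
\end{theorem}

\begin{proof}
Take $X=X_A$ with $A$ as in Theorem~\ref{thm:set}, and apply
Theorems~\ref{thm:squares} and~\ref{thm:isometries} and
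Proposition~\ref{prop:dual}. The map $U\longmapsto U\oplus\Id_Z$ embeds
$\iso(E^*)$ in $\iso(X^*)$.
\end{proof}

\begin{example}
For $E=\ell_2$ we recover the two examples announced in \cite{KMM2}. The
space $X$ has no surjective isometries besides $\pm\Id$, although
$\iso(X^*)$ contains the orthogonal group of $\ell_2$. Moreover, $X$ is
extremely non-complex and is not isomorphic to a $C(K)$ space, because
$\ell_2$ is complemented in $X^*$ and $C(K)^*$ has the Dunford--Pettis
property.
\end{example}

\section{A separable example and the spaces $C_E(K\|L)$}\label{sec:complements}

If one only wants the statement on isometries and duality, which is
\cite[Theorem~6.2]{KMM2}, even the recursion can be dispensed with. In
the spirit of the renormings of Bellenot \cite{Bel} and Jarosz
\cite{Jar}, we give the unit ball countably many faces that can be told
apart.

\begin{theorem}\label{thm:separable}
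For every separable Banach space $E$ there is a space $X$ isomorphic to
$E\oplus c_0$ such that $\iso(X)=\{\Id,-\Id\}$ and
$X^*\equiv E^*\oplus_1Z$ for some $Z$.
\end{theorem}

\begin{proof}
Sequences are indexed by $n\geq0$. Using a norming sequence in $B_{E^*}$
with each term repeated infinitely often, embed $E$ in $\ell_\infty$ so
that $e_0=0$ and $\|e\|=\sup_n|e_n|=\limsup_n|e_n|$ for $e\in E$. Then
$X=E+c_0$ is a closed subspace of $\ell_\infty$ isomorphic to
$E\oplus c_0$. Let $p_n$ be the coordinate functionals on $X$ and put
$$
\eps_n=\frac1{n+2},\qquad q_n=(1-\eps_n)p_n+2\eps_np_0\qquad(n\geq1).
$$
Let $\Phi$ consist of all the functionals $\pm p_n$ and $\pm q_n$, and give
$X$ the equivalent norm $\|x\|=\sup_{\phi\in\Phi}\phi(x)$. This norm is
unchanged on $E$, and $\|e+z\|\geq\|e\|$ for $e\in E$ and $z\in c_0$, so
$X/c_0\equiv E$. The projections $P_n$ onto the coordinates $0,\dots,n$
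satisfy the hypotheses of Lemma~\ref{lem:Mideal} with $\eta_n=\eps_n$.
Hence $X^*\equiv E^*\oplus_1Z$.

We claim that $\psi\in X^*$ belongs to $\Phi$ if and only if it agrees
with the norm on a nonempty open set. Let $(u_n)$ be the unit vectors. At
$u_n$ the functional $p_n$ exceeds the supremum of the other members of
$\Phi$, and so does $q_n$ at $u_0+u_n$. These strict inequalities persist
on a neighborhood, which gives one implication. Conversely, every
nonempty open set contains a point $x$ with $\|x\|>\limsup_n|x_n|$ (enlarge
one coordinate slightly). Since $q_n(x)-x_n\to0$, near $x$ the norm is the
maximum of finitely many $\phi\in\Phi$. If it equals $\psi$ there, then
finitely many subspaces $\ker(\psi-\phi)$ cover a nonempty open set, so one
of them is $X$. This proves the claim.

Let $T\in\iso(X)$. By the claim, $T^*$ permutes $\Phi$. The $p_n$ are
linearly independent and $q_n$ is a multiple of $p_n$ modulo $p_0$. So the
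only planes containing three pairwise non-proportional members of $\Phi$
are $H_n=\mathrm{span}\{p_0,p_n\}$, $n\geq1$. Thus $T^*$ permutes these
planes and preserves their intersection $\R p_0$. Replacing $T$ by $-T$ if
necessary, we have $T^*p_0=p_0$. If $T^*H_n=H_m$, then $T^*$ maps
$\{\pm p_n,\pm q_n\}$ onto $\{\pm p_m,\pm q_m\}$, and
$$
T^*q_n=(1-\eps_n)T^*p_n+2\eps_np_0.
$$
Comparing the moduli of the coefficients of $p_m$, we see that
$T^*p_n=\pm p_m$ and $T^*q_n=\pm q_m$. The coefficient of $p_0$ then gives
$m=n$ and $T^*q_n=q_n$, whence $T^*p_n=p_n$. As $n$ was arbitrary, $T=\Id$.
\end{proof}

This space is not extremely non-complex, and we do not know whether the
space in Theorem~\ref{thm:main} can be taken separable.

Finally, an eigenvector argument also proves \cite[Theorem~3.9]{KMM2} in
its full generality. An operator on $C(K)$ is a \emph{weak multiplier} if
its adjoint has the form $\mu\longmapsto g\mu+W\mu$, with $g$ a bounded
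Borel function and $W$ a weakly compact operator on $C(K)^*$. We use the
classical fact that a relatively weakly compact set of measures is
uniformly countably additive \cite[Theorem~IV.9.1]{DS}.

\begin{theorem}\label{thm:CEKL}
Suppose that $K$ is a compact Hausdorff space without isolated points and
that each operator on $C(K)$ is a weak multiplier. If $L\subseteq K$ is
closed and nowhere dense and $E$ is a closed subspace of $C(L)$, then
$X=C_E(K\|L)=\{f\in C(K):f|_L\in E\}$ is extremely non-complex.
\end{theorem}

\begin{proof}
Let $T\in L(X)$ and $\eps>0$. Choose $f\in B_X$ and a nonempty open set $U$
with $\overline U\cap L=\emptyset$ on which $T^2f>\|T^2\|-\eps$. Take
$h\in C(K)$ equal to $1$ on $U$ and to $0$ on $L$. The formula $Ru=T(hu)$
defines an operator on $C(K)$, so $R^*\mu=g\mu+W\mu$ as above. By uniform
countable additivity, for each $r>0$ only finitely many $x\in K$ satisfy
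$\sup_{\|\mu\|\leq1}|(W\mu)(\{x\})|>r$. Since $U$ is uncountable by
Baire's theorem, there is $x\in U$ with
$$
(R^*\mu)(\{x\})=g(x)\,\mu(\{x\})\qquad\bigl(\mu\in C(K)^*\bigr).
$$

For each neighborhood $V\subseteq U$ of $x$, take a continuous
$u_V:K\longrightarrow[0,1]$ supported in $V$ with $u_V(x)=1$. If
$\psi\in X^*$ and $\mu$ is a regular measure extending $\psi$, then the
limit $\Lambda(\psi)=\lim_V\psi(u_V)$ exists and equals $\mu(\{x\})$. Since
$Tu_V=Ru_V$, we get $\Lambda(T^*\psi)=g(x)\Lambda(\psi)$, and so
$\Lambda\bigl((T^2)^*\delta_x\bigr)=g(x)^2$. The functions $v_V=(1-f)u_V$
belong to $X$ and satisfy $\psi(v_V)\to(1-f(x))\Lambda(\psi)$. Moreover,
$f+v_V\in B_X$ and $(f+v_V)(x)=1$. Evaluating $(\Id+T^2)(f+v_V)$ at $x$ and
passing to the limit, we conclude that
\begin{equation*}
\|\Id+T^2\|\geq1+(T^2f)(x)+\bigl(1-f(x)\bigr)g(x)^2\geq1+\|T^2\|-\eps.\qedhere
\end{equation*}
\end{proof}

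\end{document}
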